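\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{condition}{Condition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{Information Aggregation in Elections with Many Candidates:\\ All or Nothing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Can a large field of office-seekers aggregate information when two cannot? Kartik, Squintani, and Tinn show that a two-candidate Downsian election is worth at most one candidate's signal, and they leave larger fields open. We study $n$ candidates with smooth, bounded, monotone-likelihood-ratio signals and a voter with quadratic loss. There is a constant $K$, independent of $n$, such that every symmetric equilibrium is worth either at most $K$ signals or at least $n-K$. Equilibria of the second kind exist on arbitrarily fine finite policy menus, and they are the only symmetric equilibria if the voter has $K$ signals of her own. They fall short of pooled information by $O(1/n^2)$, a rate that benevolent candidates could not improve, and they all converge to one anti-pandering strategy. In the normal-quadratic specification, three candidates already beat the two-candidate bound at all parameter values.
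\end{abstract}

\section{Introduction}

Politicians know things about policy that voters do not. An influential defense of democracy holds that competition for office puts this knowledge to the voters' use (Wittman, 1989). Kartik, Squintani, and Tinn (2024), hereafter KST, showed that the defense fails in the two-candidate model of Downs (1957). Under a completeness condition on signals, no equilibrium serves the voter better than delegation to a single benevolent candidate. The second candidate's information is worthless.

Is the culprit office motivation, or the number two? KST's proof rests on the structure of two-player constant-sum games, and they name larger fields as a topic for future work. The obstacles to aggregation are still present with many candidates. Each one wants only to win, and has no way to communicate except through the policy he must implement if elected. The voter cannot commit, so each candidate can manipulate the belief against which his own platform is judged. And the final policy must be somebody's platform, chosen in ignorance of all other signals.

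We show that the culprit is the number two. Say that an election is \emph{worth $j$ signals} if it gives the voter the welfare she would obtain by observing $j$ signals and choosing policy herself. Theorem~\ref{thm:main} provides a constant $K$, depending only on the prior and the signal distribution, with three properties.
\begin{enumerate}
\item Every symmetric equilibrium with $n$ candidates is worth either at most $K$ signals or at least $n-K$.
\item On any sufficiently fine finite policy menu, some symmetric equilibrium is worth at least $n-K$ signals.
\item If the voter has $K$ signals of her own, every symmetric equilibrium is worth at least $n-K$ signals.
\end{enumerate}
Two candidates waste half of their information, whereas a large field can waste a bounded number of signals in total. In the spirit of Bulow and Klemperer (1996), $n+K$ office-seekers can serve the voter as well as a benevolent planner who holds $n$ signals. The conclusion does not rely on a choice of beliefs about a deviator's signal: whatever those beliefs are, parts 1 and 3 apply.

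The reason is a feedback between selection and revelation. If the election chooses good policies, a platform wins only when the state is close to it. Proposing a platform is then a bet on the state, so candidates sort themselves by their signals. Sorting informs the voter, which improves her choices further. The key step, Lemma~\ref{lem:reveal}, makes this quantitative: in every symmetric equilibrium, the information that a platform conceals is at most a constant times the voter's loss. Hence a moderately accurate election must be an extremely accurate one.

Section~\ref{sec:more} develops three further results. Proposition~\ref{prop:sharp} shows that the rate in Theorem~\ref{thm:main} cannot be improved by any strategies, in or out of equilibrium. Proposition~\ref{prop:limit} shows that all efficient symmetric equilibria converge to the same pure strategy, in which candidates with extreme signals overreact. Theorem~\ref{thm:three} turns to small fields. In KST's normal-quadratic specification, their bound fails as soon as there is a third candidate.

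\paragraph{Related Literature.}
KST is the closest paper. Heidhues and Lagerl\"of (2003) identify pandering by two informed candidates. Laslier and Van der Straeten (2004) and Gratton (2014) show that voters' own information can restore revelation by two candidates. Part 3 of Theorem~\ref{thm:main} is in that vein, but there a fixed amount of voter information forces the aggregation of an unbounded amount. Ambrus, Baranovskyi, and Kolb (2021) obtain aggregation from two experts who care about policy. Kattwinkel, Niemeyer, Preusser, and Winter (2022) characterize what can be elicited from two opposed agents, including when completeness fails.

The view of a platform as a bet comes from forecasting contests. Ottaviani and S{\o}rensen (2006) show that a continuum of privately informed forecasters exaggerate when the most accurate one takes the prize. Osborne and Pitchik (1986) and Frongillo, Hsu, Monroe, and Thilagar (2026) study large location games without private information. In those papers the target is exogenous. Here it is a posterior mean formed from the contestants' own actions, and whether that mean tracks the state is the question at issue.

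With commitment, a principal can exploit the fact that each of many agents is informationally small (McLean and Postlewaite, 2002; Gerardi, McLean, and Postlewaite, 2009). Niemeyer and Preusser (2024) do so when every agent wants to be selected, and Theorem~\ref{thm:three} borrows their idea of a juror who never wins. Our voter has no commitment and no separate reports to consult. We know of no earlier classification of equilibria, or sharp welfare rate, for Downsian competition among many candidates informed about policy consequences.

\section{Elections with Many Informed Candidates}

\paragraph{Model.}
The state $\theta\in[0,1]$ has a density $p$ that is bounded and bounded away from zero. A representative voter has utility $-(x-\theta)^2$ from policy $x$. There are $n\ge2$ candidates, and candidate $i$ privately observes a signal $s_i\in[0,1]$. The voter privately observes $k\ge0$ further signals; KST's case is $k=0$. Given $\theta$, all signals are independent with density $f(\cdot\mid\theta)$. Write $\ell:=\log f$, with subscripts for partial derivatives. We maintain the following strict monotone likelihood ratio condition.

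\begin{condition}\label{cond}
The function $\ell$ is three times continuously differentiable on $[0,1]^2$, and $\ell_{s\theta}>0$ everywhere.
\end{condition}

An example is a normal signal with mean $\theta$, truncated to $[0,1]$. It also satisfies KST's completeness condition, by two applications of the uniqueness of Laplace transforms. With $n=2$ and $k=0$, it is therefore subject to their bound.

Candidates simultaneously commit to platforms $x_i\in X$. The \emph{menu} $X$ is any closed subset of $[0,1]$ that comes within $1/n$ of every point of $[0,1]$. The voter sees the platforms and elects one candidate, whose platform is implemented. Each candidate maximizes his probability of winning.

\paragraph{Strategies, Equilibria, and Welfare.}
Let all candidates use the mixed strategy $\sigma(\cdot\mid s)$. Let $\Lambda$ be the law of $(s,x)$ when $s$ is \emph{uniform} on $[0,1]$ and $x\sim\sigma(\cdot\mid s)$, and let $\mu$ be the marginal of $x$. A \emph{belief rule} measurably assigns to each $x\in X$ a distribution $b(\cdot\mid x)$ over signals. It must be a version of the conditional law of $s$ given $x$ under $\Lambda$, and is otherwise unrestricted. Put
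\[
g(x\mid\theta):=\int f(s\mid\theta)\,b(ds\mid x).
\]
In state $\theta$, a platform has law $g(x\mid\theta)\mu(dx)$. The voter's posterior is proportional to $p(\theta)\prod_i g(x_i\mid\theta)$ times the likelihood of her own signals. This is Bayes' rule on the path of play. Off the path, it says that a deviation conveys information only about the deviator's own signal.

A \emph{symmetric equilibrium} consists of $\sigma$, a belief rule, and a voter strategy with two properties. The voter treats candidates symmetrically and always elects one whose platform is closest to her posterior mean. And $\sigma(\cdot\mid s)$ is a best response for almost every $s$.

Welfare $v\le0$ is the voter's ex-ante expected utility. The benchmark for $j$ signals is
\[
v_j^*:=-\E\Var(\theta\mid s_1,\dots,s_j).
\]

\paragraph{The result.}
Throughout, $c$ and $C$ are positive constants that depend only on $(p,f)$ and may change from line to line. Constants with subscripts are fixed. ``Large $n$'' refers to a threshold that depends only on $(p,f)$.

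\begin{theorem}\label{thm:main}
There is an integer $K$, depending only on $(p,f)$, such that the following hold for all $n\ge K$, all $k\ge0$, and every menu $X$. Call an equilibrium \emph{efficient} if
\begin{equation}\label{e:efficient}
v\ \ge\ v^*_{n+k}-C/n^2\ \ge\ v^*_{n-K}.
\end{equation}
\begin{enumerate}
\item Every symmetric equilibrium either is efficient or has $v\le v_K^*$.
\item If $X$ is finite, an efficient symmetric equilibrium exists.
\item If $k\ge K$, every symmetric equilibrium is efficient.
\end{enumerate}
\end{theorem}

The second possibility in part 1 does occur when $k=0$. All candidates can pool on a platform nearest the prior mean, with the voter ignoring deviations. Part 2 is thus more than an existence statement, since a standard fixed-point argument might return this pooling equilibrium.

We need some notation for the proof. The information that a platform conceals is measured by
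\[
R:=\E_\Lambda\Var_\Lambda(s\mid x).
\]
Let $m$ and $V$ be the voter's posterior mean and variance, and let $D:=\min_i|x_i-m|$. Then
\begin{equation}\label{e:decomp}
|v|=\E V+\E D^2 .
\end{equation}
Call candidates $1,\dots,n-1$ the \emph{rivals}. Let $m^-$ and $V^-$ be the posterior mean and variance given the rivals' platforms and the voter's signals, and let $D^-:=\min_{i<n}|x_i-m^-|$.

A \emph{likelihood factor} is a function $\theta\mapsto\int f(s\mid\theta)b(ds)$, for any distribution $b$. By Condition~\ref{cond}, the logarithms of likelihood factors and their first three derivatives are uniformly bounded.

\begin{lemma}\label{lem:influence}
Reweight a distribution on $[0,1]$ with variance $V$ by a function $h>0$ with $|(\log h)'|\le a$. The mean moves by at most $ae^aV$, and the variance changes by a factor of at most $e^a$. In particular, there is $C_0$ such that inserting, deleting, or replacing up to three likelihood factors moves a posterior mean by at most $C_0V$.
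\end{lemma}

\begin{proof}
We have $\max h\le e^a\min h$, which gives the claim about variances. It also shows that $h$ has Lipschitz constant at most $ae^a\min h$. With $\theta'$ an independent copy of $\theta$, the mean moves by $\E[(\theta-\theta')(h(\theta)-h(\theta'))]/(2\E h)$, which is at most $ae^aV$ in absolute value.
\end{proof}

The next two lemmas contain the economics. They hold for every $n$. They also hold, with the same constants, if the voter's own information is any signal that is independent of the candidates' signals given $\theta$. The first says that accurate selection forces revelation. Its proof is a stability version of the fact that monotone matching maximizes a supermodular surplus.

\begin{lemma}\label{lem:reveal}
There is $C_1$ such that $R\le C_1|v|$ in every symmetric equilibrium.
\end{lemma}

\begin{proof}
Let $Q(x,\theta)$ be the probability that a candidate who proposes $x$ wins in state $\theta$. It does not depend on his signal. Define
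\[
W(x):=\int Q(x,\theta)p(\theta)\,d\theta,\qquad
U(s):=\sup_{x\in X}\int Q(x,\theta)f(s\mid\theta)p(\theta)\,d\theta .
\]
Optimality means that $x$ attains the supremum in $U(s)$ for $\Lambda$-a.e.\ $(s,x)$. Each candidate wins with probability $1/n$, so $\int U=1/n$. He could propose $x$ regardless of his signal, so
\begin{equation}\label{e:W}
W(x)\le1/n\quad\text{for all }x\in X.
\end{equation}
By Condition~\ref{cond}, $\log U$ is $C$-Lipschitz. Hence $c/n\le U\le C/n$, and $W(x)\ge c/n$ for $\mu$-a.e.\ $x$.

Let $\rho_x(d\theta):=Q(x,\theta)p(\theta)d\theta/W(x)$ be the law of the state conditional on winning with $x$. Draw $(s,x)\sim\Lambda$, and draw $t\sim\rho_x$ independently of $s$ given $x$. Expectations in the rest of this proof refer to $(s,x,t)$.

In the election, the winning platform and the state have joint law $nQ(x,\theta)g(x\mid\theta)p(\theta)\,\mu(dx)d\theta$. The law of $(x,t)$ has density $1/(nWg)\in[c,C]$ with respect to it. Therefore
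\begin{equation}\label{e:t}
\E(t-x)^2\le C|v|,
\end{equation}
and $t$ has a Lebesgue density between $c$ and $C$. Let $q$ be the quantile function of $t$. It is an increasing bijection of $[0,1]$ with difference quotients in $[c,C]$. Put $u:=q^{-1}(t)$, so that both $u$ and $s$ are uniform.

Let $\varphi_x(a):=\int f(a\mid\theta)\rho_x(d\theta)$. Then $W(x)\varphi_x(a)\le U(a)$ for all $a$, with equality at $a=s$ almost surely. Hence
\begin{equation}\label{e:ic}
\E[\log\varphi_x(u)-\log\varphi_x(s)]\le\E[\log U(u)-\log U(s)]=0 .
\end{equation}
The derivative $(\log\varphi_x)'(a)$ is the average of $\ell_s(a,\theta)$ under $\rho_x$ reweighted by $f(a\mid\theta)$. Thus
\begin{equation}\label{e:Delta}
|(\log\varphi_x)'(a)-\ell_s(a,t)|\le C\Delta,\qquad\text{where }\Delta:=\int|\theta-t|\,\rho_x(d\theta).
\end{equation}
By \eqref{e:t}, $\E\Delta^2\le4\E(t-x)^2\le C|v|$. Because $u$ and $s$ have the same law, $\E\int_s^u\ell_s(a,q(a))\,da=0$. Combining this with \eqref{e:ic}, \eqref{e:Delta}, and $t=q(u)$ gives
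\[
C\,\E[|u-s|\Delta]\ \ge\ \E\int_s^u\big[\ell_s(a,q(u))-\ell_s(a,q(a))\big]da\ \ge\ c\,\E(u-s)^2 .
\]
The last step uses $\ell_{s\theta}\ge c$ and the lower bound on the slope of $q$. The Cauchy--Schwarz inequality now yields
\begin{equation}\label{e:us}
\E(u-s)^2\le C|v|.
\end{equation}
Finally, $u$ is independent of $s$ given $x$, so $R\le\E(u-s)^2$.
\end{proof}

The second lemma says that candidates cannot leave large gaps near the voter's ideal policy, since somebody would move into them.

\begin{lemma}\label{lem:entry}
In every symmetric equilibrium and for every $y\in[0,1]$,
\begin{equation}\label{e:entry}
\Pr\big(D^->|y-m^-|+1/n+2C_0V^-\big)\le1/n .
\end{equation}
Consequently, $|v|\le C(\E V^-+1/n)$.
\end{lemma}

\begin{proof}
Let candidate $n$ always propose a platform within $1/n$ of $y$. Whatever the voter infers from it, her mean is within $C_0V^-$ of $m^-$, by Lemma~\ref{lem:influence}. On the event in \eqref{e:entry}, his platform is then strictly the closest. So \eqref{e:W} implies \eqref{e:entry}.

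The interval from $m^-$ to the nearest rival has length $D^-$ and lies in $[0,1]$. Integrating \eqref{e:entry} over $y$ therefore gives $\E D^-\le2/n+2C_0\E V^-$. Now use \eqref{e:decomp}, $\E V\le\E V^-$, and $D^2\le D\le D^-+C_0V^-$.
\end{proof}

Three more estimates are proved in Appendix~\ref{app:estimates}. Write $\Pr_\theta$ and $\E_\theta$ for probabilities and expectations given the state.

\begin{lemma}\label{lem:conc}
There are $r_0>0$ and $C_2$ with the following property. Take $N\ge1$ conditionally independent observations, each of which is either a signal or a platform drawn from a strategy with $R\le r_0$. For every $\theta$, the resulting posterior mean $\tilde m$ and variance $\tilde V$ satisfy
\[
\Pr\nolimits_\theta(\tilde V>C_2/N)\le Ce^{-cN}\qquad\text{and}\qquad\E_\theta|\tilde m-\theta|\le C/\sqrt N .
\]
In particular, $\E\tilde V\le C/N$ and $\E\tilde V^2\le C/N^2$.
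\end{lemma}

\begin{lemma}\label{lem:cover}
For large $n$, every symmetric equilibrium with $R\le r_0$ has $\E D^2\le C/n^2$.
\end{lemma}

\begin{lemma}\label{lem:info}
(a) If $R\le r_0$, then $\E V\le|v^*_{n+k}|+CR/n+Cne^{-cn}$. (b) For all $j\ge0$, $|v^*_j|\ge c/(j+1)$ and $v^*_{j+1}-v^*_j\ge c/(j+1)^2$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first show that, for $K$ large enough, any symmetric equilibrium with $R\le r_0$ is efficient. Lemmas~\ref{lem:entry} and~\ref{lem:conc} give $|v|\le C/n$. Lemma~\ref{lem:reveal} then improves the bound on $R$ to $C/n$. By \eqref{e:decomp}, Lemma~\ref{lem:cover}, and Lemma~\ref{lem:info}(a), $v\ge v^*_{n+k}-C/n^2$. By Lemma~\ref{lem:info}(b), $v^*_{n+k}-v^*_{n-K}\ge cK/n^2$. So \eqref{e:efficient} holds once $K$ is large.

Set $\varepsilon:=r_0/(2C_1)$. By Lemma~\ref{lem:reveal}, $|v|\le\varepsilon$ implies $R\le r_0/2$. By Lemmas~\ref{lem:entry} and~\ref{lem:conc}, we can enlarge $K$ so that $|v_K^*|\le\varepsilon$ and so that, for $n\ge K$,
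\begin{equation}\label{e:trigger}
|v|\le\varepsilon\quad\text{whenever $R\le r_0$ or the voter observes at least $K$ signals.}
\end{equation}
Part 3 follows at once. So does part 1: either $|v|\le\varepsilon$ and the equilibrium is efficient, or $v<-\varepsilon\le v^*_K$.

For part 2, we give the voter extra information whenever the candidates reveal too little, and then show that none is given. Let $\eta(\sigma)$ equal $0$ if $R\le r_0/2$, equal $1$ if $R\ge r_0$, and be linear in $R$ in between. In the \emph{$\eta$-election}, an independent lottery privately shows the voter $K$ additional signals with probability $\eta$. Lemma~\ref{lem:fp} in Appendix~\ref{app:fp} provides a symmetric equilibrium $\sigma$ of the $\eta$-election for which $\eta=\eta(\sigma)$.

Lemmas~\ref{lem:reveal} and~\ref{lem:entry} apply to this election, and extra signals can only lower $\E V^-$. So \eqref{e:trigger} applies as well. Either $R\le r_0$, or $\eta=1$ and the voter observes at least $K$ signals. In both cases $|v|\le\varepsilon$. Hence $R\le r_0/2$ and $\eta=0$. Thus $\sigma$ belongs to a symmetric equilibrium of the original election, and that equilibrium is efficient.
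\end{proof}

\section{Efficiency and Anti-Pandering}\label{sec:more}

The results in this section are proved in Appendix~\ref{app:more}.

\subsection{The Cost of Office Motivation}

Even benevolent candidates cannot attain the pooled benchmark, because each must choose his platform before learning the other signals.

\begin{proposition}\label{prop:sharp}
Let $k=0$ and let $n$ be large. Any profile of candidate strategies has $v\le v_n^*-c/n^2$, even if the voter observes all the candidates' signals before choosing among their platforms.
\end{proposition}

The profile need not be symmetric or an equilibrium. So the efficient equilibria of Theorem~\ref{thm:main} have the smallest possible shortfall from $v^*_n$, up to a constant factor. Neither benevolent candidates nor a voter with commitment could do better in this sense.

\subsection{Equilibrium Platforms}

Although efficient equilibria may be mixed and need not be unique, they have a common limit. Let $F$ be the prior distribution function.

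\begin{proposition}\label{prop:limit}
There is a unique increasing bijection $y$ of $[0,1]$ such that $z:=F\circ y$ is twice continuously differentiable and
\begin{equation}\label{e:ode}
z''(s)=z'(s)\,\ell_s(s,y(s)).
\end{equation}
Along any sequence of symmetric equilibria with $n\to\infty$ and $v\to0$, we have $\E(x_i-y(s_i))^2\to0$.
\end{proposition}

A candidate's own estimate $\E[\theta\mid s_i]$ is bounded away from $0$ and $1$, whereas $y(0)=0$ and $y(1)=1$. Candidates with signals near either end therefore overreact, or anti-pander in KST's terminology. With a large field, the overreaction is necessary for efficiency. Pooled information can justify policies more extreme than any single signal would, and somebody has to offer them.

\subsection{The Normal-Quadratic Specification}

How many candidates does it take to escape KST's bound? We answer this in their leading specification, which replaces our distributional assumptions. Let $X=\mathbb R$, $k=0$, and $\theta\sim\mathcal N(0,1/\alpha)$, and let signals be conditionally independent with $s_i\sim\mathcal N(\theta,1/\beta)$. With two candidates, the highest equilibrium welfare is $-1/(\alpha+\beta)$ (KST, Theorem 2).

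\begin{theorem}\label{thm:three}
In the normal-quadratic specification, for all $\alpha,\beta>0$ and all $n\ge3$, there is a pure-strategy perfect Bayesian equilibrium with $v>-1/(\alpha+\beta)$. In it, a deviation conveys information only about the deviator's own signal.
\end{theorem}

The equilibrium is asymmetric. One candidate plays a truncated version of KST's anti-pandering strategy. A second stays at the prior mean. A third takes unelectable positions that disclose the sign of his signal. The voter elects the first candidate exactly when the third agrees with him about the direction of policy. The first candidate's overreaction offsets his effect on her beliefs, so he gains nothing by misstating the strength of his signal.

\subsection{Discussion}

\paragraph{A Continuum of Policies.}
Parts 1 and 3 of Theorem~\ref{thm:main} cover $X=[0,1]$. For that menu, part 2 yields an efficient \emph{weak} perfect Bayesian equilibrium, which is KST's solution concept. Take an efficient equilibrium on a finite submenu. After a unilateral move outside the submenu, let the voter believe that the state equals some non-deviator's platform and elect him. We have not proved existence on a continuum under our stricter belief rule.

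\paragraph{Bounded Signals.}
Theorem~\ref{thm:main} uses the bounded likelihood ratios in Condition~\ref{cond} to limit each candidate's influence on the voter. It does not cover untruncated normal signals, where one extreme inference can outweigh all other evidence. We also make no attempt to optimize $K$.

\paragraph{The Representative Voter.}
The voter may be a single decision maker choosing among proposals. She may also be the median of a commonly informed electorate with utilities $-(x-\theta-d_j)^2$ and median bias $d_j$ equal to zero. Her favorite platform is then a Condorcet winner. With three or more candidates, the model describes procedures that elect such a winner, and need not describe plurality rule.

\section{Conclusion}

With two candidates, pure office motivation wastes everything but one signal. With many, it can waste almost nothing, and symmetric equilibria leave no middle ground: they are worth either a bounded number of signals or all but a bounded number. A fixed amount of voter information removes the first possibility. Whether these conclusions survive costly information acquisition, where each candidate's incentive to learn shrinks with his chance of winning, remains open.

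\appendix

\section{Proofs for Section 2}

\subsection{The Estimates}\label{app:estimates}

\begin{proof}[Proof of Lemma~\ref{lem:conc}]
Define $\kappa$ by $2\kappa:=\min_\theta\frac{d}{d\theta}\E_\theta s$. This derivative equals $\Cov_\theta(s,\ell_\theta(s,\theta))$, so $\kappa>0$. For a platform, let $T(x):=\E_\Lambda[s\mid x]$. Then
\[
\frac{d}{d\theta}\E_\theta T(x)=\int T(x)f_\theta(s\mid\theta)\,d\Lambda\ge2\kappa-C\sqrt R .
\]
Choose $r_0$ so that $C\sqrt{r_0}\le\kappa$. Every observation now has a $[0,1]$-valued statistic whose mean has slope at least $\kappa$ in $\theta$. By the Cauchy--Schwarz inequality, its Fisher information is at least $\kappa^2$. By Pinsker's inequality, the Kullback--Leibler divergence between its laws at $\theta_0$ and $\theta$ is at least $2\kappa^2(\theta-\theta_0)^2$.

Fix the true state $\theta_0$, and let $\Gamma(\theta)$ be the log-likelihood of the $N$ observations. Choose $\delta>0$ so that $\delta|(\log g)'''|\le\kappa^2/4$ for all likelihood factors $g$. Let $O:=[\theta_0-\delta,\theta_0+\delta]\cap[0,1]$. Apply Hoeffding's inequality to $\Gamma''(\theta_0)$, and to $\Gamma(\theta)-\Gamma(\theta_0)$ on a fine net of bounded size outside $O$. Since $\Gamma$ is $CN$-Lipschitz, with probability at least $1-Ce^{-cN}$ we have
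\[
\Gamma''\le-\kappa^2N/2\ \text{ on }O,\qquad\Gamma\le\Gamma(\theta_0)-\kappa^2\delta^2N\ \text{ outside }O.
\]
Work on this event. The Lipschitz bound gives $\int e^{\Gamma-\Gamma(\theta_0)}d\theta\ge c/N$. So the posterior mass outside $O$ is at most $CNe^{-cN}\le C/N$.

Let $\hat\theta$ maximize $\Gamma$ on $O$. Strong concavity gives $|\hat\theta-\theta_0|\le C|\Gamma'(\theta_0)|/N$. On each side of $\hat\theta$, the function $e^\Gamma\ind_O$ is $e^{-\kappa^2N(\theta-\hat\theta)^2/4}$ times a nonincreasing function of $|\theta-\hat\theta|$. After normalization, its second moment about $\hat\theta$ is therefore at most $2/(\kappa^2N)$. Because $c\le p\le C$, the posterior second moment about $\hat\theta$ is at most $C/N$. Hence $\tilde V\le C/N$ and $|\tilde m-\theta_0|\le C/\sqrt N+C|\Gamma'(\theta_0)|/N$. The result follows from $\E_{\theta_0}\Gamma'(\theta_0)^2\le CN$.
\end{proof}

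\begin{proof}[Proof of Lemma~\ref{lem:cover}]
Since $D\le D^-+C_0V^-$ and $\E(V^-)^2\le C/n^2$, it suffices to bound $\E(D^-)^2$. The mean $m^-$ is based on $N:=n-1+k\ge n/2$ observations. Let $G:=\{V^-\le C_2/N\}$, so that $\Pr_\theta(G^c)\le Ce^{-cN}$. On $G$, changing or deleting up to three observations moves $m^-$ by at most $C_0C_2/N\le B/n$, where $B:=2C_0C_2$. By \eqref{e:entry}, for every $y\in[0,1]$,
\begin{equation}\label{e:entry2}
\Pr\big(G,\ D^->|y-m^-|+(1+2B)/n\big)\le1/n .
\end{equation}

\textbf{Step 1: Platforms cover the interior.}
Let $a:=A/\sqrt n$, $I:=[a,1-a]$, and $h:=H/n$. We claim that there are constants $A$, $H\ge1+2B$, and $\delta>0$ such that, for large $n$, every open interval $J\subset I$ of length $12h$ has $\mu(J)\ge\delta/n$. Within this step, $C$ does not depend on $A$, $H$, or $\delta$.

Suppose $\mu(J)<\delta/n$, and let $y$ be the midpoint of $J$. Let $\chi$ be $0$ below $y-h$, $1$ above $y+h$, and linear in between. Put
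\[
Y:=\chi(m^-)\,\ind\{\text{no rival is in }J\}.
\]
Lemma~\ref{lem:conc} and Markov's inequality give $\E_0Y\le C/A$ and $\E_1Y\ge1-C/A-C\delta$.

We bound the derivative of $\E_\theta Y$ by a sum of influences, in the manner of Russo (1981). Let $Y^{(j)}$ be $Y$ with the $j$th observation replaced by an independent copy. The score $\xi_j$ of the original observation is bounded, has mean zero, and is independent of $Y^{(j)}$ given $\theta$. Thus
\[
\frac{d}{d\theta}\E_\theta Y=\sum_{j=1}^N\E_\theta[(Y-Y^{(j)})\xi_j]\le C\sum_{j=1}^N\E_\theta|Y-Y^{(j)}| .
\]
If observation $j$ is a platform, then it or its copy lies in $J$ with probability at most $C\delta/n$. In all other cases the indicator in $Y$ is unchanged, and on $G$ we have $|Y-Y^{(j)}|\le C\ind_{\mathcal E}/(Nh)$, where
\[
\mathcal E:=G\cap\{\text{no rival is in }J,\ |m^--y|\le2h\}.
\]
On $\mathcal E$ we have $D^-\ge4h$, so $\Pr(\mathcal E)\le1/n$ by \eqref{e:entry2}. Integrate the derivative over $\theta$, using $p\ge c$. This gives
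\[
1-2C/A-C\delta\le C\big(\delta+Ne^{-cN}+1/H\big).
\]
That is false when $A$, $H$, and $n$ are large and $\delta$ is small, which proves the claim.

Fix these constants and let $d_0:=24H/n$. Every interval $J\subset I$ with $|J|\ge d_0/2$ now satisfies
\begin{equation}\label{e:density}
\Pr\nolimits_\theta(x_i\in J)\ge c|J|\quad\text{for all }\theta .
\end{equation}

\textbf{Step 2: The loss in the interior.}
Fix $d\in[d_0,1/4]$, and partition $I$ into intervals $J$ with lengths in $[d/2,d]$. Let $m^\circ$ be the posterior mean obtained from $m^-$ by deleting rivals $1,2,3$. Define
\[
\mathcal E_J:=\{\operatorname{dist}(m^\circ,J)\le d,\ \text{none of rivals }4,\dots,n-1\text{ is in }J\}.
\]
Then $G\cap\{m^-\in J,\ D^->d\}\subset\mathcal E_J$.

Given $\theta$, the event $\mathcal E_J$ is independent of $x_1,x_2,x_3$. By \eqref{e:density}, the event $\mathcal E_J\cap\{x_1,x_2,x_3\in J\}$ has probability at least $cd^3\Pr(\mathcal E_J)$. On this event, exactly rivals $1,2,3$ are in $J$, and $\operatorname{dist}(m^-,J)\le2d$ if $G$ holds. The analogous events for different triples of rivals are disjoint and equally likely. Hence
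\[
\binom{n-1}{3}cd^3\Pr(\mathcal E_J)\le\Pr\big(\operatorname{dist}(m^-,J)\le2d\big)+\Pr(G^c).
\]
There are at most $n$ intervals, and each point is within $2d$ of a bounded number of them. Summing over $J$ gives
\[
\Pr(m^-\in I,\ D^->d)\le C(nd)^{-3}.
\]
By monotonicity this extends to $d\le1$, with a larger $C$. Therefore
\[
\E[(D^-)^2\ind\{m^-\in I\}]\le d_0^2+\int_{d_0}^12d\cdot C(nd)^{-3}\,\mathrm dd\le C/n^2 .
\]

\textbf{Step 3: The loss near the boundary.}
For $d\in[d_0,2a]$, choose at most $3a/d$ points $y$ such that every point of $[0,a]$ is within $d/2$ of one of them. Applying \eqref{e:entry2} at each point gives
\[
\Pr(m^-<a,\ D^->d)\le\frac{3a}{nd}+\Pr(G^c).
\]
If $m^-<a$ and $D^->2a$, then no rival is in $[a,2a]$. By \eqref{e:density}, this has probability at most $e^{-c\sqrt n}$. Consequently,
\[
\E[(D^-)^2\ind\{m^-<a\}]\le d_0^2+12a^2/n+\Pr(G^c)+e^{-c\sqrt n}\le C/n^2 .
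\]
The case $m^->1-a$ is symmetric.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:info}]
(a) Reveal the candidates' signals one at a time. Let $m_j$ and $V_j$ be the posterior mean and variance given the voter's signals, all platforms, and $s_1,\dots,s_j$. Then $(m_j)$ is a martingale, and
\[
\E V-|v^*_{n+k}|=\sum_{j=1}^n\E(m_j-m_{j-1})^2 .
\]
Revealing $s_j$ reweights the posterior by $h(\theta)=f(s_j\mid\theta)/g(x_j\mid\theta)$. The derivative of $\log g(x_j\mid\theta)$ is the average of $\ell_\theta(s',\theta)$ under $b(ds'\mid x_j)$ reweighted by $f(s'\mid\theta)$. Hence
\[
|(\log h)'|\le C\Delta_j,\qquad\text{where }\Delta_j:=\int|s_j-s'|\,b(ds'\mid x_j)\le1 .
\]
The true law of $(s_j,x_j)$ has bounded density with respect to $\Lambda$, so $\E\Delta_j^2\le CR$. Lemma~\ref{lem:influence} gives $|m_j-m_{j-1}|\le C\Delta_jV_{j-1}$. The variance $V_{j-1}$ is based on $n+k$ observations to which Lemma~\ref{lem:conc} applies. Thus $\E(m_j-m_{j-1})^2\le CR/n^2+Ce^{-cn}$. Sum over $j$.

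(b) We use the van Trees inequality (Gill and Levit, 1995). For a smooth prior density $p_0$ that vanishes at $0$ and $1$, it bounds the Bayes squared-error risk from $j$ observations below by $1/(j\bar I+\int(p_0')^2/p_0)$. Here $\bar I$ is any upper bound on the Fisher information of one observation. Take $p_0(\theta)=2\sin^2(\pi\theta)$. Since $p\ge cp_0$, we obtain $|v_j^*|\ge c/(j+1)$.

Let $m_j^*$ and $V_j^*$ be the posterior mean and variance given $s_1,\dots,s_j$. For $i\le j$,
\begin{equation}\label{e:slope}
\partial m_j^*/\partial s_i=\Cov(\theta,\ell_s(s_i,\theta)\mid s_1,\dots,s_j)\ge cV_j^* ,
\end{equation}
because $\ell_{s\theta}\ge c$. Lemma~\ref{lem:influence} gives $V^*_{j+1}\ge cV_j^*$. Also, $s_{j+1}$ has conditional variance at least $c$ given the first $j$ signals. Therefore
\[
v^*_{j+1}-v_j^*=\E\Var(m^*_{j+1}\mid s_1,\dots,s_j)\ge c\,\E(V_j^*)^2\ge c|v_j^*|^2 .\qedhere
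\]
\end{proof}

\subsection{The Fixed Point}\label{app:fp}

\begin{lemma}\label{lem:fp}
If $X$ is finite, there is a symmetric equilibrium $\sigma$ of an $\eta$-election for which $\eta=\eta(\sigma)$.
\end{lemma}

\begin{proof}
We use the Fan--Glicksberg theorem (Glicksberg, 1952): a closed-graph correspondence with nonempty convex values, from a compact convex subset of a locally convex space to itself, has a fixed point.

Consider triples $(\sigma,b,w)$. Here $b\in\Delta([0,1])^X$ carries the weak topology. The pair $w=(w^0,w^1)$ consists of symmetric voter strategies for use without and with the extra signals. Both $\sigma$ and $w$ carry the weak$^*$ topology of $L^\infty$. The set of triples is convex, compact, and metrizable. The function
\[
R=\frac13-\sum_{x\in X}\frac{\big(\int s\,\sigma(x\mid s)\,ds\big)^2}{\mu(x)},\qquad\text{with }0/0:=0,
\]
is continuous in $\sigma$, because each term of the sum is at most $\mu(x)$. So $\eta(\sigma)$ is continuous.

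Map $(\sigma,b,w)$ to the set of $(\sigma',b',w')$ such that:
\begin{enumerate}
\item[(i)] $\sigma'$ maximizes a candidate's ex-ante winning probability against $\sigma$ and $w$ in the $\eta(\sigma)$-election;
\item[(ii)] $\mu(x)\,b'(ds\mid x)=\sigma(x\mid s)\,ds$ for every $x\in X$;
\item[(iii)] each component of $w'$ maximizes the voter's conditional expected utility given $b$, at every platform profile and almost every realization of her signals.
\end{enumerate}
These sets are nonempty and convex, and (ii) is a closed condition.

For (i), fix $\theta$. The probabilities $\int\sigma(x\mid s)f(s\mid\theta)ds$ are continuous in $\sigma$. The voter's choice probabilities at each platform profile, averaged over her signals, are continuous in $w$. The winning probability in state $\theta$ is a polynomial in these quantities, their analogues for $\sigma'$, and $\eta(\sigma)$. By dominated convergence, the objective in (i) is jointly continuous.

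Condition (iii) amounts to maximizing a linear functional of $w'$. Its coefficients are the unnormalized posterior expected utilities, which converge uniformly when $b$ converges. So the correspondence has a closed graph. A fixed point, with the voter's strategy modified on a null set of her signals, is the required equilibrium.
\end{proof}

\section{Proofs for Section 3}\label{app:more}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
Write $m^*$ and $V^*$ for the posterior mean and variance given all $n$ signals. The implemented policy is independent of $\theta$ given the signals, so $v\le v_n^*-\E\min_i(x_i-m^*)^2$.

Fix $i$ and $h>0$, and condition on $(s_i,x_i)$. Let $\chi(m):=\max\{-h,\min\{m-x_i,h\}\}$. Let $\Phi(\theta):=\E_\theta\chi(m^*)$, with the expectation taken over $s_{-i}$. Condition~\ref{cond} gives
\[
\int_s^1f_\theta(a\mid\theta)\,da=\int_s^1\!\!\int_0^s\big[\ell_\theta(a,\theta)-\ell_\theta(a',\theta)\big]f(a\mid\theta)f(a'\mid\theta)\,da'\,da\ge cs(1-s).
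\]
Differentiate $\Phi$, integrate by parts in each $s_j$ with $j\ne i$, and use \eqref{e:slope}. This yields
\[
\Phi'(\theta)\ge c\,\E_\theta\Big[\ind\{|m^*-x_i|<h\}\,V^*\sum_{j\ne i}s_j(1-s_j)\Big].
\]
We have $\Phi(1)-\Phi(0)\le2h$, and the density of $\theta$ given $(s_i,x_i)$ is at most $C$. With $Z:=V^*\min_i\sum_{j\ne i}s_j(1-s_j)$, it follows that $\E[Z\ind\{|m^*-x_i|<h\}]\le Ch$. Summing over $i$,
\begin{equation}\label{e:anti}
\E\big[Z\,\ind\{\min\nolimits_i|m^*-x_i|<h\}\big]\le Cnh .
\end{equation}

By Hoeffding's inequality, $Z\ge cnV^*$ except with exponentially small probability. Lemma~\ref{lem:info}(b) then gives $\E Z\ge c$ for large $n$. Lemma~\ref{lem:conc} gives $\E Z^2\le n^2\E(V^*)^2\le C$. Take $h$ to be a small constant times $1/n$, so that the right side of \eqref{e:anti} is at most $\E Z/2$. By the Cauchy--Schwarz inequality, $\Pr(\min_i|m^*-x_i|\ge h)\ge c$, which proves the result.
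\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:limit}]
We begin with uniqueness. Equation \eqref{e:ode} reads $z''=z'\ell_s(s,F^{-1}(z))$, and its right side is locally Lipschitz in $(z,z')$. Two distinct solutions with $z(0)=0$ and $z(1)=1$ must therefore have distinct initial slopes, say $z_1'(0)>z_2'(0)$. Both have strictly positive derivatives throughout, since $z'$ cannot vanish at a point without vanishing everywhere. As $\ell_{s\theta}>0$, the ratio $z_1'/z_2'$ is nondecreasing for as long as $z_1\ge z_2$. Hence $z_1'>z_2'$ throughout, contradicting $z_1(1)=z_2(1)$.

Now take a sequence of symmetric equilibria with $v\to0$. One exists by Theorem~\ref{thm:main}. Index the objects in the proof of Lemma~\ref{lem:reveal} by $n$. By the Arzel\`a--Ascoli theorem, every subsequence has a further subsequence along which $q_n\to y$ and $nU_n\to\zeta$ uniformly. Here $y$ is an increasing bijection, and $\zeta$ is continuous and positive. By \eqref{e:t}, \eqref{e:us}, and the Lipschitz bound on $q_n$,
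\begin{equation}\label{e:conv}
\E_\Lambda(x-y(s))^2\to0 .
\end{equation}

The winner's signal and platform have joint law $nU_n(s)\Lambda(ds,dx)\le C\Lambda(ds,dx)$. So the difference between his platform and $y$ evaluated at his signal tends to zero in probability. The difference between his platform and $\theta$ also tends to zero, because $v\to0$. Thus $y(s)$ has distribution $F$ when $s$ has density $\zeta$. That is, $z(s):=F(y(s))=\int_0^s\zeta$.

For $\Lambda$-a.e.\ $(s,x)$, the function $\log U_n-\log\varphi_x$ is differentiable and minimized at $s$. Hence $(\log U_n)'(s)=(\log\varphi_x)'(s)$. By \eqref{e:t}, \eqref{e:Delta}, and \eqref{e:conv}, $(\log U_n)'\to\ell_s(\cdot,y(\cdot))$ in $L^1$. Therefore
\[
\log\zeta(s)=\log\zeta(0)+\int_0^s\ell_s(a,y(a))\,da ,
\]
which is \eqref{e:ode}. This proves existence. By uniqueness, \eqref{e:conv} holds along the whole sequence. It also holds under the true law of $(s_i,x_i)$, which has bounded density with respect to $\Lambda$.
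\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Let $\gamma:=\beta/(\alpha+2\beta)$, so that $\E[\theta\mid s_1,s_3]=\gamma(s_1+s_3)$. Fix $T>0$, and let $\tau:=\E[s_1\mid s_1\ge T,\ s_3<0]$. The candidates play as follows.
\begin{itemize}
\item Candidate 1 proposes $2\gamma s_1$ if $|s_1|<T$, and $2\gamma\tau\operatorname{sign}(s_1)$ otherwise.
\item Candidate 3 proposes $\bar x$ if $s_3<0$, and $\bar x+1$ otherwise. The number $\bar x$ is chosen below.
\item All other candidates propose $0$.
\end{itemize}

\textbf{Step 1: The path of play.}
By the monotone likelihood ratio property, the posterior mean $m$ is increasing in each candidate's inferred signal or interval of signals. Hence there is $M$, independent of $\bar x$, that bounds $|x_1|$ and $|m|$ on the path. We can choose $M$ so that it also bounds $|m|$ when the voter additionally believes that $s_2=0$. Take $\bar x>3M$. Then candidate 3 is never elected on the path.

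Suppose $0<s_1<T$. Then $m=x_1/2+\gamma\E[s_3\mid s_1,\operatorname{sign}s_3]$, so the voter prefers $x_1$ to $0$ exactly when $s_3\ge0$. The same is true when $s_1\ge T$. Indeed, $s_3<0$ gives $m<\gamma\tau$ by the definition of $\tau$. And $s_3\ge0$ gives $m>\gamma\tau$, because $\E[s_1\mid s_1\ge T,\ s_3\ge0]\ge\tau$. Negative platforms are symmetric.

So let the voter elect candidate 1 if $x_1\ge0$ and $s_3\ge0$, or if $x_1<0$ and $s_3<0$. Otherwise let her elect candidate 2. Among his on-path platforms, candidate 1 then cares only about the sign. He optimally matches the sign of $s_1$, since signals are positively correlated. Candidate 3 loses with both of his on-path platforms.

\textbf{Step 2: Deviations.}
After an off-path platform $x$, the voter attributes a particular signal $\hat s$ to the deviator. As $\hat s\to\pm\infty$, we have $m\to\pm\infty$. By monotonicity, this holds uniformly over the other candidates' on-path platforms.

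Suppose the deviator is not candidate 2. If $x\ne0$, choose $\hat s$ so that $m$ and $x$ always have opposite signs. Candidate 2's platform is then strictly better than $x$. If $x=0$, the voter breaks the tie with candidate 2 against the deviator.

Suppose the deviator is candidate 2. If $x<\bar x$, choose $\hat s$ so that $m>\bar x+1$, which makes candidate 3 strictly better. If $x\ge\bar x$, choose $\hat s=0$, which makes candidate 1 strictly better. No off-path platform ever wins, so the profile is an equilibrium.

\textbf{Step 3: Welfare.}
Let $T\to\infty$. Since $\tau-T$ stays bounded, dominated convergence shows that welfare tends to that of the policy $2\gamma s_1\ind\{s_1s_3>0\}$. This is
\[
-1/\alpha+4\gamma^2\,\E[(s_1s_3)^+].
\]
Write the correlation of the signals as $\beta/(\alpha+\beta)=\cos\omega$, with $\omega\in(0,\pi/2)$. Then $\gamma=\cos\omega/(1+\cos\omega)$. The standard formula for the bivariate normal gives
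\[
\E[(s_1s_3)^+]=\Var(s_1)\,\frac{\sin\omega+(\pi-\omega)\cos\omega}{\pi},
\]
while $-1/(\alpha+\beta)=-1/\alpha+\Var(s_1)\cos^2\omega$. So the limiting welfare exceeds $-1/(\alpha+\beta)$ if and only if $4(\sin\omega+(\pi-\omega)\cos\omega)>\pi(1+\cos\omega)^2$. Equivalently,
\[
4(\sin\omega-\omega\cos\omega)-\pi(1-\cos\omega)^2>0 .
\]
The left side vanishes at $\omega=0$. Its derivative is $\sin\omega\,[4\omega-2\pi(1-\cos\omega)]$, which is positive on $(0,\pi/2)$ because $1-\cos\omega<2\omega/\pi$ there by convexity. Hence any sufficiently large $T$ gives $v>-1/(\alpha+\beta)$.
\end{proof}

\section*{References}
\begingroup
\small
\setlength{\parindent}{0pt}
\setlength{\parskip}{4pt}

Ambrus, A., V. Baranovskyi, and A. Kolb (2021). A delegation-based theory of expertise. \emph{American Economic Journal: Microeconomics} 13(4), 373--419.

Bulow, J., and P. Klemperer (1996). Auctions versus negotiations. \emph{American Economic Review} 86, 180--194.

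Downs, A. (1957). \emph{An Economic Theory of Democracy}. Harper and Row.

Frongillo, R., M. Hsu, M. Monroe, and A. Thilagar (2026). Equilibria in large position-optimization games. arXiv:2602.15225.

Gerardi, D., R. McLean, and A. Postlewaite (2009). Aggregation of expert opinions. \emph{Games and Economic Behavior} 65, 339--371.

Gill, R., and B. Levit (1995). Applications of the van Trees inequality: A Bayesian Cram\'er--Rao bound. \emph{Bernoulli} 1, 59--79.

Glicksberg, I. (1952). A further generalization of the Kakutani fixed point theorem, with application to Nash equilibrium points. \emph{Proceedings of the American Mathematical Society} 3, 170--174.

Gratton, G. (2014). Pandering and electoral competition. \emph{Games and Economic Behavior} 84, 163--179.

Heidhues, P., and J. Lagerl\"of (2003). Hiding information in electoral competition. \emph{Games and Economic Behavior} 42, 48--74.

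Kartik, N., F. Squintani, and K. Tinn (2024). Information revelation in constant-sum games: Elections and beyond. arXiv preprint, first posted June 2024. Result numbers refer to the revised version with this title.

Kattwinkel, D., A. Niemeyer, J. Preusser, and A. Winter (2022). Eliciting information from opposing factions. arXiv:2205.10910. Previously titled ``Mechanisms without transfers for fully biased agents.''

Laslier, J.-F., and K. Van der Straeten (2004). Electoral competition under imperfect information. \emph{Economic Theory} 24, 419--446.

McLean, R., and A. Postlewaite (2002). Informational size and incentive compatibility. \emph{Econometrica} 70, 2421--2453.

Niemeyer, A., and J. Preusser (2024). Optimal allocation with peer information. arXiv:2410.08954.

Osborne, M., and C. Pitchik (1986). The nature of equilibrium in a location model. \emph{International Economic Review} 27, 223--237.

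Ottaviani, M., and P. N. S{\o}rensen (2006). The strategy of professional forecasting. \emph{Journal of Financial Economics} 81, 441--466.

Russo, L. (1981). On the critical percolation probabilities. \emph{Zeitschrift f\"ur Wahrscheinlichkeitstheorie und verwandte Gebiete} 56, 229--237.

Wittman, D. (1989). Why democracies produce efficient results. \emph{Journal of Political Economy} 97, 1395--1424.

\endgroup
\end{document}
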